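# The Weyl law for resonances of third order differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every self-adjoint third order operator on the line with compactly supported coefficients has $\frac{3\sqrt3}{2\pi}\gamma r+o(r)$ resonances in the disc of radius $r$. Here $\gamma$ is the length of the convex hull of the support, and no nondegeneracy at its endpoints is assumed. We also find the exact exponential growth of the Fredholm determinant in every direction. This sharpens Korotyaev's upper bounds and solves the lower bound problem he posed. In every order the corresponding law holds generically. It fails for some non-self-adjoint operators of order three, and for some self-adjoint operators of each order $n\ge4$.

## 1. Introduction

Let $n\ge2$, $\gamma>0$ and $\partial=d/dx$. Put
$$\ell=\partial^n+V,\qquad V=\sum_{s=0}^{n-2}v_s\partial^s,\qquad H=(-i)^n\ell,\qquad H_0=(-i\partial)^n,$$
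where the $v_s\in L^2(\mathbb R)$ are complex-valued and supported in $[0,\gamma]$. Let $\chi$ be the indicator function of $[0,\gamma]$. The determinant
$$D(k)=\det\big(\mathrm{Id}+(H-H_0)(H_0-k^n)^{-1}\chi\big),\qquad 0<\arg k<\pi/n,$$
extends holomorphically to $\mathbb C\setminus\{0\}$, with at most a pole at $0$. It is unchanged if the coefficients are translated or the interval is enlarged. Its zeros $k_j\ne0$, repeated according to multiplicity, are the *resonances*. Set
$$N(r)=\#\{j:|k_j|<r\},\qquad \mathcal N(r)=\int_0^r N(t)\,\frac{dt}t .$$
Our main object is the third order operator
$$H=i\partial^3-i(p\partial+\partial p)+q,\qquad p,p',q\in L^2(\mathbb R),\tag{1.1}$$
for which $v_1=-2p$ and $v_0=-p'-iq$. It is self-adjoint when $p,q$ are real.

### Previous results

For $n=2$, Zworski [Z] proved that $N(r)=2\gamma r/\pi+o(r)$ whenever $[0,\gamma]$ is the convex hull of the support. See also Froese [F].

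For (1.1), the main theorem of Korotyaev [K], where $D$ is denoted $D_+$, is
$$|D(k)|\le48e^{2\gamma|k|}\quad\text{for}\quad |k|\ge r_*=\max\Big\{1,\tfrac83\sqrt\gamma\,\big(\|q-ip'\|_2+2\|p\|_2\big)\Big\}.$$
He deduces $N(r)\le 6\gamma r/\log2+O(1)$ and poses the problem of finding a lower bound. I know of no later improvement and no general lower bound.

For $H=\partial^4+2\partial p\partial+q$, Badanin and Korotyaev [BK] give a sharp growth bound for $D$ and an upper bound for the counting function with constant $4\gamma/\pi$. They prove $N(r)\sim4\gamma r/\pi$ when $p$ is absolutely continuous on $[0,\gamma]$ and jumps at both endpoints. The half-line is treated in [BK2].

### New results

Define
$$g(k)=\sqrt3\,\max\big\{0,\,-\operatorname{Re}k,\ \operatorname{Re}(e^{2\pi i/3}k)\big\}.$$

**Theorem 1.** *Let $H$ be given by (1.1) with real $p,q$, and let $[0,\gamma]$ be the convex hull of $\operatorname{supp}p\cup\operatorname{supp}q$.*

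*(a) For all $k\neq0$,*
$$|D(k)|\le\exp\Big(\gamma g(k)+\frac{2\|p\|_1}{|k|}+\frac{\|q-ip'\|_1}{|k|^2}\Big).$$
*In particular $|D(k)|\le\frac32e^{\sqrt3\gamma|k|}$ for $|k|\ge r_*$.*

*(b) The exponent is exact for every such $H$: as $t\to\infty$, $\ t^{-1}\log|D(tk)|\to\gamma g(k)$ in $L^1_{\rm loc}(\mathbb C)$.*

*(c) As $r\to\infty$,*
$$N(r)=\frac{3\sqrt3}{2\pi}\,\gamma r+o(r).$$
*Each fixed small sector around one of the rays $\arg k=-\pi/6,\ \pi/2,\ 7\pi/6$ contains $\frac{\sqrt3}{2\pi}\gamma r+o(r)$ of these resonances.*

*(d) For some $C\ne0$ and some integer $\beta$,*
$$D(k)=Ck^{-\beta}\exp(-\gamma e^{-i\pi/6}k)\,\lim_{r\to\infty}\prod_{|k_j|<r}\Big(1-\frac k{k_j}\Big).$$

Thus the upper bound with constant $6/\log2\approx8.66$ becomes an asymptotic formula with constant $3\sqrt3/2\pi\approx0.83$. In particular, a self-adjoint operator (1.1) has finitely many resonances only if $p=q=0$. Part (d) identifies the undetermined exponential factor in the factorization and trace formula of [K].

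The second theorem shows how far this law extends. Put
$$m=\lfloor n/2\rfloor,\qquad \kappa_n=\frac n\pi\sin\frac{\pi m}n,$$
so that $\kappa_2=2/\pi$, $\kappa_3=3\sqrt3/2\pi$ and $\kappa_4=4/\pi$.

**Theorem 2.** *(a) For every $n$ and every $H$, $\ \mathcal N(r)\le\kappa_n\gamma r+O(\log r)$.*

*(b) For every $n$ and every $H$ there is a polar set $E\subset\mathbb C$ such that $H+\sigma\chi$ satisfies $N(r)=\kappa_n\gamma r+o(r)$ for all $\sigma\notin E$. In particular this holds for almost every real $\sigma$.*

*(c) In each of the following classes there is an operator whose coefficients are bounded, have joint support exactly $[0,\gamma]$, and for which $\limsup\mathcal N(r)/r<\kappa_n\gamma$:*

- *operators (1.1) with complex $p,q$;*
- *self-adjoint operators of any given order $n\ge4$.*

By (b) and (c), three is the highest order in which the support determines the density of resonances of all self-adjoint operators. In particular, the jump condition in [BK] cannot simply be dropped. Parts (a) and (b) for $n=2$, and part (a) for the operators of [BK], were already known.

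### Method

For $n=2$ the reflection coefficients are bounded at infinity in a half-plane, and this forces regular growth. For $n=3$ they are controlled only in a sector of opening $2\pi/3$. A bounded holomorphic function in such a sector can be exponentially small on some scales and not on others.

Our main step, Proposition 3.1, excludes this behaviour. Self-adjointness gives two quadratic identities between the reflection coefficients. These identities are invariant under multiplication by an exponential, and a continuity argument then carries exponential smallness from a sequence of scales to all scales.

The other ingredients adapt known ideas. Rescaled subharmonic functions are used as in Azarin's theory [A]. Lemma 2.1 is a Jost–Pais formula, compare [OY]. Lemma 4.2 follows the idea of Bennewitz's proof [B] of Simon's local Borg–Marchenko theorem [S]. The use of subharmonicity in a parameter for Theorem 2(b) is due to Christiansen [C]; see also [DV, Cu]. The self-adjoint counterexamples use a binary Darboux transformation [MS].

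We use the following standard fact [H, Theorem 4.1.9].

**(SH)** Let $u_\nu$ be subharmonic and locally uniformly bounded above on a domain. Then either $u_\nu\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along such a subsequence, $\limsup\sup_Ku_\nu\le\sup_Ku$ for every compact $K$.

## 2. The transfer matrix and the upper bounds

Let $\omega=e^{2\pi i/n}$. For $z\ne0$ put $\mu_j=\omega^jz$, $j\in\mathbb Z/n\mathbb Z$, and $\Lambda=\operatorname{diag}(\mu_j)$. To a solution of $\ell y=z^ny$ attach the vector $c=c[y]$ given by
$$c_j=\frac1n\sum_{s=0}^{n-1}\mu_j^{-s}y^{(s)},\qquad\text{so that}\qquad y^{(s)}=\sum_j\mu_j^sc_j\quad(0\le s<n).\tag{2.1}$$
Then
$$c_j'=\mu_jc_j-\frac{Vy}{n\mu_j^{n-1}}.\tag{2.2}$$
Equivalently, $c'=(\Lambda+W)c$ with $W_{jl}=-\frac1n\mu_j^{1-n}\sum_sv_s\mu_l^s$. In the Euclidean operator norm,
$$\int\|W\|\,dx\le\varepsilon(z):=\sum_{s=0}^{n-2}\|v_s\|_1|z|^{s+1-n}.$$
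Note that $\varepsilon(z)=O(1/|z|)$ at infinity.

Let $M(x,x_0)$ be the propagator of this system, and let $M=M(z)$ denote $M(\gamma,0)$. Its entries are holomorphic in $z\neq0$ with at most a pole at $0$. They satisfy $M_{jl}(\omega z)=M_{j+1,l+1}(z)$.

For exterior powers we have
$$\big\|\wedge^dM(x,x_0)-\wedge^de^{(x-x_0)\Lambda}\big\|\le\big(e^{d\varepsilon(z)}-1\big)\,\big\|\wedge^de^{(x-x_0)\Lambda}\big\|.\tag{2.3}$$
Indeed, $\wedge^dM$ solves the induced system, whose perturbation has norm at most $d\|W\|$. The norm $\|\wedge^de^{s\Lambda}\|$ is multiplicative for $s$ of one sign. Summing the Dyson series gives (2.3).

Write $\mu_I=\sum_{j\in I}\mu_j$ and $I_0=\{0,\dots,m-1\}$, and put $\Delta(z)=\det(M_{jl})_{j,l\in I_0}$.

**Lemma 2.1.** *With $z=i\omega^{-m}k$ we have $D(k)=e^{-\gamma\mu_{I_0}}\Delta(z)$.*

*Proof.* For $0<\arg k<\pi/n$, the number $\operatorname{Re}\mu_j$ is positive for $j\in I_0$ and negative otherwise. Also $H_0-k^n=(-i)^n(\partial^n-z^n)$. Hence $D=\det(\mathrm{Id}+VG)$ on $L^2(0,\gamma)$, where $G$ has kernel
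$$K(x,x')-\sum_{j\in I_0}\frac{e^{\mu_j(x-x')}}{n\mu_j^{n-1}},\qquad K(x,x')=\mathbf 1_{x>x'}\sum_{j=0}^{n-1}\frac{e^{\mu_j(x-x')}}{n\mu_j^{n-1}}.$$

For $s\le n-2$, the operator $\partial^sK$ maps $L^2(0,\gamma)$ boundedly into the Sobolev space $W^{2,2}$. The embedding $W^{2,2}\to W^{1,2}$ and the multiplication $v_s:W^{1,2}\to L^2$ are Hilbert–Schmidt. So $VK$ is a trace class Volterra operator, and $\det(\mathrm{Id}+VK)=1$.

Let $y_l$ be the solution with $c[y_l](0)=e_l$, the $l$-th basis vector. Then $y_l=e^{\mu_lx}-KVy_l$, so $(\mathrm{Id}+VK)^{-1}Ve^{\mu_lx}=Vy_l$. The formula for a finite rank determinant gives
$$D=\det\Big(\delta_{jl}-\frac1{n\mu_j^{n-1}}\int_0^\gamma e^{-\mu_jx}\,Vy_l\,dx\Big)_{j,l\in I_0}.$$
By (2.2), the entries equal $e^{-\gamma\mu_j}M_{jl}$. ∎

Put
$$h(z)=\max_{|I|=m}\operatorname{Re}\mu_I.$$
There are $n$ rays dividing the plane into open sectors of opening $2\pi/n$, in each of which the maximum is attained by exactly one $I$. We call these the *sectors of $h$*. The maximizing sets are the $n$ sets of $m$ cyclically consecutive indices. Across each ray the gradient of $h$ jumps by $|\omega^m-1|=2\sin(\pi m/n)$. Consequently
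$$\frac1{2\pi}\nabla^2h=\frac{\kappa_n}n\times(\text{arc length on the $n$ rays}),\qquad\frac1{2\pi}\int_0^{2\pi}h(e^{i\theta})\,d\theta=\kappa_n.\tag{2.4}$$
By (2.3),
$$\log|\Delta(z)|\le\gamma h(z)+m\,\varepsilon(z).\tag{2.5}$$
Also by (2.3), $D(k)\to1$ along $\arg k=\pi/2n$, so $\Delta\not\equiv0$. Jensen's formula with (2.4) and (2.5) proves **Theorem 2(a)**.

For $n=3$ we have $z=e^{-i\pi/6}k$ and
$$D(k)=e^{-\gamma z}M_{00}(z),\qquad h(z)-\operatorname{Re}z=g(k).\tag{2.6}$$
So (2.5) is the first bound in **Theorem 1(a)**. For $|k|\ge r_*$ the Cauchy–Schwarz inequality gives $\varepsilon\le3/8$. Since $e^{3/8}<3/2$, the second bound follows.

For any $n$, choose $\beta\in\mathbb Z$ so that $f=z^\beta\Delta$ is entire and $f(0)\ne0$. Let $z_j$ be the zeros of $f$, and put
$$u_t(z)=\frac1t\log|f(tz)|,\qquad\nu_t=\frac1{2\pi}\nabla^2u_t=\frac1t\sum_j\delta_{z_j/t}.$$
By (2.5), $u_t\le\gamma h+o(1)$ locally uniformly as $t\to\infty$.

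Suppose that $u_t\to\gamma h$ in $L^1_{\rm loc}$ along some sequence. Then $\nu_t$ converges vaguely to $\frac\gamma{2\pi}\nabla^2h$ along that sequence. This limit gives no mass to circles, so
$$u_t\to\gamma h\quad\Longrightarrow\quad N(t)/t=\nu_t(\{|z|<1\})\to\kappa_n\gamma.\tag{2.7}$$
In the same way, a small sector around each of the $n$ rays receives the fraction $1/n$ of the zeros.

## 3. A dichotomy for pairs of holomorphic functions

Let $S=\{\zeta\ne0:-\pi/6<\arg\zeta<\pi/2\}$.

**Proposition 3.1.** *Let $R>0$. Let $F_1,F_2$ be holomorphic near $\{\zeta\in\overline S:|\zeta|\ge R\}$, with $|F_j|\le1/10$ on this set. Suppose that for $t\ge R$*
$$2\operatorname{Re}F_1(t)=-|F_2(te^{i\pi/3})|^2,\qquad2\operatorname{Re}F_2(t)=-|F_1(te^{i\pi/3})|^2.\tag{3.1}$$
*Then one of the following holds.*

*(A) For $j=1,2$ and every compact $K\subset S$, $\ t^{-1}\log|F_j(t\,\cdot)|\to0$ in $L^1(K)$ as $t\to\infty$.*

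*(B) There is $a>0$ such that $|F_j(te^{i\pi/6})|\le e^{-at}$ for $j=1,2$ and all large $t$.*

Since $2\cos(\pi/3)=1$, the relations (3.1) are preserved when both functions are multiplied by $e^{\lambda\zeta}$ with $\lambda$ real. We combine this with an estimate on
$$Q_T=\{R\le|\zeta|\le T,\ 0\le\arg\zeta\le\pi/2\}$$
that is uniform in $T$.

**Lemma 3.2.** *Let $\Phi$ be holomorphic near $Q_T$ and let $A>0$. Suppose that $|\operatorname{Re}\Phi|\le A$ on $[R,T]$ and $|\Phi|\le A$ on the other three sides. Then $|\Phi(te^{i\pi/3})|\le3A$ for $R\le t\le T$.*

*Proof.* We may take $A=1$. By the maximum principle, $|\operatorname{Re}\Phi|\le1$ in $Q_T$. So the harmonic functions
$$U_\pm=\operatorname{Re}e^{\pm i\Phi}=e^{\mp\operatorname{Im}\Phi}\cos(\operatorname{Re}\Phi)$$
are positive in $Q_T$. On the three other sides they are at least $e^{-1}\cos1>1/6$. Hence $U_\pm\ge\frac16\cdot\frac2\pi\arg\zeta$ on the boundary, and therefore in all of $Q_T$.

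On $\arg\zeta=\pi/3$ this gives $e^{-|\operatorname{Im}\Phi|}\ge1/9$. Thus $|\Phi|^2\le1+(\log9)^2<9$ there. ∎

*Proof of Proposition 3.1.* Let $\mathcal T\subset(0,\infty)$ be unbounded. Call $F_j$ *small along $\mathcal T$* if, for each compact $K\subset S$, there is $a>0$ such that $|F_j|\le e^{-aT}$ on $TK$ for all large $T\in\mathcal T$.

It suffices to check this when $K$ is one nondegenerate segment $J\subset S$. To see this, take a domain $\Omega\Subset S$ containing $J$ and the given compact set, and apply the two-constants theorem to $F_j(T\,\cdot)$ in $\Omega\setminus J$.

Assume that (A) fails, say for $F_1$ and a compact set $K$. We prove (B).

*Step 1: both functions are small along some sequence.* The functions $T^{-1}\log|F_1(T\,\cdot)|$ are subharmonic and nonpositive. Along some sequence $T\to\infty$ their $L^1(K)$ norms stay away from zero. Apply (SH) on a domain $\Omega\Subset S$ containing $K\cup[1,2]$. Along a subsequence $\mathcal T$, these functions either tend to $-\infty$ locally uniformly, or converge to a subharmonic $u\le0$ with $u\not\equiv0$. In the second case $u<0$ in $\Omega$ by the maximum principle, so $\sup_{[1,2]}u<0$.

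In both cases there is $a>0$ such that $|F_1|\le e^{-aT}$ on $[T,2T]$ for large $T\in\mathcal T$. By (3.1), $|F_2|^2\le2e^{-aT}$ on $e^{i\pi/3}[T,2T]$. So both functions are small along $\mathcal T$.

*Step 2: a bound on the outer arc.* Write $\zeta=Te^{s+i\theta}$ with $|s|\le\pi/2$ and $0\le\theta\le\pi/2$. The harmonic function $b=\cos s\,\sinh(\pi/2-\theta)$ is less than $3$ on the side $\theta=0$ and vanishes on the other three sides.

By Step 1 there is $\lambda_0\in(0,R^{-1}\log2)$ such that $\log|10F_j|\le-3\lambda_0T$ on the side $\theta=0$, for all large $T\in\mathcal T$. The maximum principle gives $\log|10F_j|\le-\lambda_0Tb$ in the whole rectangle. Take $s=0$ and use $\sinh(\pi/2-\theta)\ge\cos\theta$. This gives
$$|F_j(\zeta)|\le\tfrac1{10}e^{-\lambda_0\operatorname{Re}\zeta}\qquad(|\zeta|=T,\ \ 0\le\arg\zeta\le\pi/2).\tag{3.2}$$

*Step 3: propagation to all smaller scales.* Fix such a $T$. For $0\le\lambda\le\lambda_0$ put $\Phi_j=e^{\lambda\zeta}F_j$ and
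$$X(\lambda)=\max_{j=1,2}\ \max_{R\le t\le T}|\Phi_j(te^{i\pi/3})|.$$
On the imaginary side of $Q_T$ we have $|\Phi_j|\le1/10$. The same holds on the outer arc by (3.2). On the inner arc, $|\Phi_j|\le e^{\lambda_0R}/10\le1/5$. The pair $\Phi_1,\Phi_2$ satisfies (3.1), so $|\operatorname{Re}\Phi_j|\le X^2/2$ on $[R,T]$. Lemma 3.2 now yields
$$X\le3\max\{1/5,\ X^2/2\}.$$
Hence $X(\lambda)\notin(3/5,2/3)$. Since $X$ is continuous and $X(0)\le1/10$, we obtain $X(\lambda_0)\le3/5$.

The number $\lambda_0$ does not depend on $T$. Letting $T\to\infty$ in $\mathcal T$ gives $|F_j(te^{i\pi/3})|\le e^{-\lambda_0t/2}$ for every $t\ge R$. So both functions are small along $(0,\infty)$, which implies (B). ∎

## 4. Proof of Theorem 1(b)–(d)

Now $n=3$, the indices are $0,\pm1$, and $p,q$ are as in Theorem 1. The equation is
$$y'''=2py'+p'y+(iq+z^3)y.\tag{4.1}$$
Since $p$ is continuous on $\mathbb R$, we have $p(0)=p(\gamma)=0$.

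Let $\Sigma=\{z\neq0:|\arg z|<\pi/3\}$. On $\overline\Sigma$ we have $h(z)=\operatorname{Re}z$. So (2.3) gives, as $z\to\infty$ in $\overline\Sigma$,
$$M_{00}=e^{\gamma z}\big(1+O(1/z)\big),\qquad\rho_j:=\frac{M_{j0}}{M_{00}}=O(1/z)\quad(j=\pm1).\tag{4.2}$$
The $\rho_j$ are the reflection coefficients at the right endpoint.

**Lemma 4.1.** *For large $|z|$,*
$$2\operatorname{Re}(\omega\rho_1)=-|\rho_{-1}|^2\ \text{ on }\arg z=\tfrac\pi6,\qquad 2\operatorname{Re}(\bar\omega\rho_{-1})=-|\rho_1|^2\ \text{ on }\arg z=-\tfrac\pi6.$$

*Proof.* Put $[y]=2\operatorname{Re}(y''\bar y)-|y'|^2-2p|y|^2$. Because $p,q$ are real, (4.1) gives $[y]'=2\operatorname{Re}(z^3)|y|^2$. This vanishes on both rays. At $x=0$ and $x=\gamma$,
$$[y]=\sum_{j,l}(\mu_j^2-\mu_j\bar\mu_l+\bar\mu_l^2)\,c_j\bar c_l.$$
The product of the bracket with $\mu_j+\bar\mu_l$ is $z^3+\bar z^3=0$. So the bracket vanishes unless $\bar\mu_l=-\mu_j$, in which case it equals $3\mu_j^2$.

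For $z=te^{i\pi/6}$ we have $\mu_1=-\bar\mu_0$, $\mu_1^2=-\omega t^2$ and $\mu_{-1}=-it$. Therefore
$$[y]=-3t^2\big(2\operatorname{Re}(\omega c_1\bar c_0)+|c_{-1}|^2\big)$$
at both endpoints. Take $c(0)=e_0$. Then $[y]=0$ and $c_j(\gamma)=M_{j0}$, which proves the first identity. For $z=te^{-i\pi/6}$ the same computation holds with the indices $1,-1$ interchanged and $\omega$ replaced by $\bar\omega$. ∎

**Lemma 4.2.** *If $\rho_1(t)$ and $\rho_{-1}(t)$ are $O(e^{-at})$ as $t\to+\infty$ for some $a>0$, then $p=q=0$ a.e. near $\gamma$.*

*Proof.* Let $y(x,z)$ be the solution of (4.1) that equals $e^{z(x-\gamma)}$ for $x\ge\gamma$. It is entire in $z$, and $c[y](x)=M(x,\gamma)e_0$. Fix $x\in(0,\gamma)$ with $s=\gamma-x<a/2$, and put $G(z)=e^{zs}y(x,z)$.

By (2.3), $G$ has exponential type. It is also bounded on the rays $\arg z=\pm2\pi/3$, because there $\operatorname{Re}z=\min_j\operatorname{Re}\mu_j$.

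For $z=t>0$ we use the identity
$$\frac{M(x,0)e_0}{M_{00}}=M(x,\gamma)\,(e_0+\rho_1e_1+\rho_{-1}e_{-1}).$$
By (2.3), the left side is $e^{-ts}(e_0+o(1))$, and $\|M(x,\gamma)\|=O(e^{ts/2})$. Hence
$$e^{ts}M(x,\gamma)e_0=e_0+o(1)+O(e^{3ts/2-at}),$$
and so $G(t)\to1$.

The Phragmén–Lindelöf theorem, in three sectors of opening $2\pi/3$, shows that $G$ is bounded. Thus $G\equiv1$. It follows that $e^{zx}$ solves (4.1) on a fixed neighbourhood of $\gamma$, for every $z$. Taking $z=0$ and $z=1$ gives $p=q=0$ a.e. there. ∎

**Proposition 4.3.** *For $j=\pm1$, $\ t^{-1}\log|\rho_j(t\,\cdot)|\to0$ in $L^1$ on compact subsets of $\Sigma$.*

*Proof.* Define
$$F_1(\zeta)=\bar\omega\,\rho_{-1}(e^{-i\pi/6}\zeta),\qquad F_2(\zeta)=\overline{\omega\,\rho_1(e^{i\pi/6}\bar\zeta)}.$$
Both substitutions map $S$ onto $\Sigma$. By (4.2) and Lemma 4.1, these functions satisfy the hypotheses of Proposition 3.1 for large $R$.

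Alternative (B) says that $\rho_{\pm1}(t)=O(e^{-at})$. Lemma 4.2 excludes this, since $\gamma$ lies in the support of $(p,q)$. So (A) holds. ∎

**The left endpoint.** Let tildes refer to the coefficients $p(\gamma-x)$ and $q(\gamma-x)$, which also satisfy the hypotheses of Theorem 1. Let $y$ solve (4.1), let $\tilde y$ solve the reflected equation, and put $\eta(x)=\tilde y(\gamma-x)$. Then $\eta'''=2p\eta'+p'\eta-(iq+z^3)\eta$. Differentiation shows that
$$y''\eta-y'\eta'+y\eta''-2py\eta$$
is constant. At $x=0$ and $x=\gamma$ it equals
$$\sum_{j,l}(\mu_j^2+\mu_j\mu_l+\mu_l^2)\,c_j(x)\tilde c_l(\gamma-x)=3\sum_j\mu_j^2\,c_j(x)\tilde c_j(\gamma-x).$$
Choosing $c(0)=e_l$ and $\tilde c(0)=e_j$ gives $\mu_j^2M_{jl}=\mu_l^2\tilde M_{lj}$. In particular,
$$|M_{0j}/M_{00}|=|\tilde\rho_j|.\tag{4.3}$$

**Proof of (b) and (c).** For $j=\pm1$ and large $z\in\Sigma$, write
$$\frac{M_{jj}}{M_{00}}=\frac{M_{j0}M_{0j}}{M_{00}^2}+\frac{M_{00}M_{jj}-M_{j0}M_{0j}}{M_{00}^2}.$$
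Evaluate this at $tz$, with $z$ in a compact set $K\subset\Sigma$.

On $K$ we have $\operatorname{Re}\mu_0>\operatorname{Re}\mu_{\pm1}$. By (2.3) with $d=2$ and by (4.2), the second term is therefore $O(e^{-at})$ for some $a>0$.

By (4.3), the first term has modulus $|\rho_j\tilde\rho_j|$. Fix $\delta\in(0,a)$. Proposition 4.3, applied to both operators, shows that this modulus lies between $e^{-\delta t}$ and $1$ outside a subset of $K$ of measure $o(1)$.

Since $\delta$ is arbitrary, $t^{-1}\log|M_{jj}(tz)|\to\gamma\operatorname{Re}z$ locally in measure on $\Sigma$. By (4.2) the same is true for $j=0$.

Now $\Delta(\omega^jz)=M_{jj}(z)$ and $h(\omega^jz)=h(z)$. Hence $u_t\to\gamma h$ locally in measure on $\mathbb C$. By (SH), the convergence holds in $L^1_{\rm loc}$. In view of (2.6), this is (b).

Part (c) follows from (2.7) and the remark after it. The rays in (2.4) are $\arg z=-\pi/3,\ \pi/3,\ \pi$, and $k=e^{i\pi/6}z$. ∎

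**Proof of (d).** Differentiate the Poisson–Jensen formula for $f$ in the disc $|z|<st$ at $z=0$. For almost every $s\in[1,2]$ this gives
$$\frac{f'(0)}{f(0)}+\sum_{|z_j|<t}\frac1{z_j}=-\int_{1\le|w|<s}\frac{d\nu_t}w+\frac1{s^2}\int_{|w|<s}\bar w\,d\nu_t+\frac1{\pi s}\int_0^{2\pi}u_t(se^{i\theta})e^{-i\theta}\,d\theta.$$
Integrate over $s\in[1,2]$ and let $t\to\infty$. The limits of $\nu_t$ and $u_t$ are invariant under rotation by $2\pi/3$, so each term on the right tends to zero. Thus $\sum_{|z_j|<t}z_j^{-1}\to-f'(0)/f(0)$.

Hadamard's factorization $f(z)=f(0)e^{zf'(0)/f(0)}\prod(1-z/z_j)e^{z/z_j}$ therefore becomes
$$f(z)=f(0)\lim_{t\to\infty}\prod_{|z_j|<t}(1-z/z_j).$$
Together with (2.6), this proves (d). ∎

## 5. Proof of Theorem 2(b)

After rotating the parameter, we may work with $\ell+\sigma\chi$. Let $M_\sigma$ and $\Delta_\sigma$ be its transfer matrix and minor. Fix a point $z_*$ with $|z_*|=1$ inside a sector of $h$, and let $I$ be the maximizing set there. Put
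$$w_r(\sigma)=\log|\Delta_\sigma(rz_*)|-\gamma h(rz_*).$$
This is subharmonic in $\sigma\in\mathbb C$. Below, $r$ is large and constants are independent of $r$ and $\sigma$. By (2.5),
$$w_r(\sigma)\le C/r+C|\sigma|r^{1-n}.\tag{5.1}$$

*Step 1: a lower bound at one large value of $\sigma$.* Put
$$\alpha=\frac1{2n},\qquad\delta=r^{-\alpha},\qquad a=1-\delta,\qquad z=rz_*,\qquad\sigma_r=z^n(1-a^n).$$
Then $|\sigma_r|\asymp r^{n-\alpha}$. On $[0,\gamma]$ the equation $(\ell+\sigma_r)y=z^ny$ reads $\ell y=(az)^ny$. Comparing the coordinates (2.1) for $z$ and for $az$ gives
$$M_{\sigma_r}(z)=P(a)\,M(az)\,P(1/a),\qquad P(a)_{jl}=\frac1n\sum_{s=0}^{n-1}(a\omega^{l-j})^s=\frac{1-a^n}n\cdot\frac{\omega^j}{\omega^j-a\omega^l}.$$
The matrices $P(a^{\pm1})$ are bounded. By Cauchy's determinant formula, all their $m\times m$ minors have modulus at least $\delta^m/C$.

By (2.3), $\wedge^mM(az)=e^{\gamma a\mu_I}(\Pi_I+O(1/r))$, where $\Pi_I$ is the projection onto the coordinate $I$. Therefore
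$$|\Delta_{\sigma_r}(z)|\ge e^{\gamma ah(z)}\big(\delta^{2m}/C-C/r\big).$$
Since $\delta^{2m}\ge r^{-1/2}$, it follows that $w_r(\sigma_r)\ge-Cr^{1-\alpha}$.

*Step 2: passing to bounded $\sigma$.* The function $B(s)=\max_{|\sigma|=e^s}w_r(\sigma)$ is convex, by the three circles theorem. Let $L=\log|\sigma_r|$. Step 1 gives $B(L)\ge-Cr^{1-\alpha}$, and (5.1) gives $B(L+1)\le Cr^{1-\alpha}$. Hence
$$B(0)\ge(L+1)B(L)-L\,B(L+1)\ge-Cr^{1-\alpha}\log r.$$
Apply the sub-mean value inequality on the disc of radius $2$ about a point where $B(0)$ is attained. Together with (5.1), it gives
$$\int_{|\sigma|<1}|w_r|\,dA\le Cr^{1-\alpha}\log r.\tag{5.2}$$

*Step 3: the exceptional set.* Take $r_\nu=\nu^{4n}$, so that $r_\nu^{-\alpha}=\nu^{-2}$. Consider the series $\sum w_{r_\nu}/r_\nu$ over large $\nu$. By (5.1), on each disc its terms are bounded above by a summable sequence of constants. So the sum is subharmonic or identically $-\infty$, and (5.2) rules out the second possibility. Thus $w_{r_\nu}(\sigma)/r_\nu\to0$ outside the polar set where the sum is $-\infty$.

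Choose one point $z_*$ in each sector of $h$, and let $E$ be the union of the resulting $n$ polar sets. Then $E$ is polar, so $E\cap\mathbb R$ has Lebesgue measure zero [R, Chapter 3].

*Step 4: conclusion.* Fix $\sigma\notin E$ and form $u_t$ from $\Delta_\sigma$. Then $u_{r_\nu}(z_*)\to\gamma h(z_*)$ at each of the $n$ points. By (SH), every subsequence of $u_{r_\nu}$ has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$. This limit satisfies $u\le\gamma h$ and $u(z_*)\ge\gamma h(z_*)$.

Since $h$ is harmonic in each of its sectors, the maximum principle gives $u=\gamma h$ in each of them. Hence $u_{r_\nu}\to\gamma h$, and $N(r_\nu)/r_\nu\to\kappa_n\gamma$ by (2.7). Finally, $N$ is monotone and $r_{\nu+1}/r_\nu\to1$, so $N(r)/r\to\kappa_n\gamma$. ∎

## 6. Proof of Theorem 2(c)

We translate the interval to $[-\gamma,0]$. By dilation, it suffices to construct each example for one value of $\gamma$. Fix a smooth real function $\phi$ that vanishes for $x\le-\gamma$, is positive for $x>-\gamma$, and equals $1$ for $x\ge-\gamma/2$.

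Suppose that on $[-\gamma/2,0]$ the equation $\ell\psi=z^n\psi$ has, for all $z\ne0$, a solution
$$\psi(x,z)=e^{zx}w(x,z),\qquad w=1+\sum_{s=1}^Lw_s(x)z^{-s},\tag{6.1}$$
with smooth $w_s$. Let $\Psi(x)$ be the matrix whose $l$-th column is $e^{-\mu_lx}c[\psi(\cdot,\mu_l)](x)$.

**Lemma 6.1.** *Let $I_1$ be a set of $m$ cyclically consecutive indices. If the minor of $\Psi(0)$ with rows $I_0$ and columns $I_1$ vanishes for all $z$, then $\limsup\mathcal N(r)/r<\kappa_n\gamma$.*

*Proof.* By (2.1), $\Psi(x)=\mathrm{Id}+O(1/z)$. For large $|z|$, the transfer matrix across $[-\gamma,0]$ is
$$\Psi(0)\,e^{\gamma\Lambda/2}\,\Psi(-\gamma/2)^{-1}M(-\gamma/2,-\gamma).$$
Put $h_1=\max\{\operatorname{Re}\mu_I:|I|=m,\ I\ne I_1\}$. The Cauchy–Binet formula and (2.3) give $|\Delta|\le C\exp\big(\frac\gamma2(h_1+h)\big)$ for large $|z|$. We have $h_1\le h$ everywhere, and $h_1<h$ in one sector of $h$. Jensen's formula and (2.4) finish the proof. ∎

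### Order three, complex coefficients

Take $L=2$. Comparing powers of $z$ shows that (6.1) is a solution precisely when
$$v_1=-3w_1',\qquad v_0=-3w_1''-3w_2'-v_1w_1,$$
$$w_1'''+3w_2''+v_1(w_2+w_1')+v_0w_1=0,\qquad w_2'''+v_1w_2'+v_0w_2=0.$$
Use the first line to define $v_0$ and $v_1$. The second line is then a polynomial system of third order for $(w_1,w_2)$. For small $\gamma$ it has an analytic solution on $[-\gamma,0]$ with
$$w_1=w_1'=w_2=w_2''=0,\qquad w_2'=1,\qquad w_1''=\omega-1\qquad\text{at }x=0.$$
By (2.1) and the identity $z+2\mu_1=(1-\omega)\mu_1$,
$$3z^2\Psi_{01}(0)=w''(0,\mu_1)+(1-\omega)\mu_1w'(0,\mu_1)=\frac{\omega-1}{\mu_1}+\frac{1-\omega}{\mu_1}=0.$$

Multiply $v_0$ and $v_1$ by $\phi$ and extend them by zero outside $[-\gamma,0]$. The original $v_1$ is analytic, with $v_1(0)=0$ and $v_1'(0)\ne0$. So the new $v_1$ is Lipschitz on $\mathbb R$ and has support $[-\gamma,0]$. The resulting operator has the form (1.1), with $p=-v_1/2$ and $q=i(v_0+p')$. Lemma 6.1 applies with $I_1=\{1\}$.

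### Order $n\ge4$, self-adjoint operators

Take $\gamma=1$. Near $[-1,0]$ define the real-analytic functions
$$a=x^{n-1},\qquad\tau=1+\frac{x^{2n-1}}{2n-1},\qquad b=a/\tau.$$
We compute in the algebra of formal operators $\sum_{s\le s_0}a_s(x)\partial^s$. Transposition is the anti-automorphism that fixes functions and sends $\partial$ to $-\partial$. Put
$$U=1-b\,\partial^{-1}a,\qquad\text{so that}\qquad U^t=1+a\,\partial^{-1}b.$$
Since $a^2=\tau'$, we have $\partial^{-1}a^2\partial^{-1}=\tau\partial^{-1}-\partial^{-1}\tau$. Multiplying out gives $UU^t=1$, so $U^t=U^{-1}$. Define $\ell=U\partial^nU^t$.

*The operator $\ell$ is differential.* Let $Q=\sum_{s=0}^{n-1}(-1)^sa^{(s)}\partial^{n-1-s}$. Since $a^{(n)}=0$, we have $\partial Q=a\partial^n$. So
$$A:=U\partial^n=\partial^n-bQ$$
is a differential operator. The function $Q(a)$ has zero derivative and is a multiple of $x^{n-1}$, so it vanishes. Thus $A(a)=0$. This means that $A\circ a=B\partial$ for some differential operator $B$. Hence $\ell=AU^t=A+B\circ b$ is differential.

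It is monic and real, and $\ell^t=(-1)^n\ell$. This symmetry forces the coefficient of $\partial^{n-1}$ to vanish. So $\ell=\partial^n+V$, where $V$ has order at most $n-2$ and $V^t=(-1)^nV$.

*The minor vanishes.* Since $\ell A=A\partial^n$, the function
$$\psi=z^{-n}A(e^{zx})=e^{zx}-z^{-n}b\,Q(e^{zx})$$
solves $\ell\psi=z^n\psi$. It has the form (6.1) with $w_1=-\tau'/\tau$. Comparing coefficients of $z^{n-2}$ in the equation gives $v_{n-2}=n(\log\tau)''\not\equiv0$.

Because $b=O(x^{n-1})$, the derivatives of $\psi$ and $e^{zx}$ at $0$ agree up to order $n-2$. By (2.1), every column of $\Psi(0)-\mathrm{Id}$ is then a multiple of the vector $(\mu_j^{1-n})_j$. The set $I_1=\{m,\dots,2m-1\}$ is disjoint from $I_0$. So the block of $\Psi(0)$ with rows $I_0$ and columns $I_1$ has rank at most one. Since $m\ge2$, its determinant vanishes.

*Truncation preserves self-adjointness.* Say that $\sum a_s\partial^s$ has weight at least $\nu$ if $a_s=O(|x|^{\nu+s})$ at $0$ for every $s$. By the Leibniz rule, weights add under composition. The operators $U-1$ and $U^t-1$ have weight at least $2n-1$, and $\partial^n$ has weight $-n$. Hence $V$ has weight at least $n-1$, that is, $v_s=O(|x|^{n-1+s})$.

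Let $\tilde V=\phi V\phi$ on $[-1,0]$, with its coefficients extended by zero. The coefficient of $\partial^s$ in $\tilde V$ then lies in $C^s(\mathbb R)$, so the identity $\tilde V^t=(-1)^n\tilde V$ holds on the whole line. By the Kato–Rellich theorem, $H=(-i)^n(\partial^n+\tilde V)$ is self-adjoint on the domain of $H_0$.

The coefficient $\phi^2v_{n-2}$ has support exactly $[-1,0]$, and $\tilde V=V$ on $[-1/2,0]$. Lemma 6.1 applies. ∎
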